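\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Claim}{Claim}
\newtheorem{Statement}{Statement}
\newtheorem{Definition}{Definition}
\newtheorem{Notation}{Notation}
\newtheorem{Question}{Question}

\title{On the Maximum Possible Length of\\ Single-Error-Correcting Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How long can a cyclic sequence over $q$ symbols be if any $n$ consecutive symbols determine their position, even when one of them is misread? The windows of such a sequence form a single-error-correcting code, so its length is at most the Hamming bound $q^n/(1+(q-1)n)$.

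Hagita, Matsumoto, Natsu, and Ohtsuka showed that this bound is essentially attained for a sparse set of values of $n$, assuming a conjecture on primitive polynomials.

We prove, with no unproved hypothesis, that the bound is asymptotically attained for every prime power $q$ as $n$ tends to infinity through all integers. In particular, the longest binary single-error-correcting sequence has length $(1-o(1))2^n/n$.
\end{abstract}

\tableofcontents

\section{Introduction}

The following classical theorem gives the existence of de Bruijn sequences.

\begin{Theorem}\cite{Martin,dB}
For all $q\geq2$ and $n\geq1$ there is a cyclic sequence of length $q^n$ over $q$ symbols in which every word of length $n$ occurs exactly once.
\end{Theorem}

A reader who sees $n$ consecutive symbols of such a sequence knows where they are located. One wrong symbol, however, sends the reader to a different location. This leads to the following notion, which is also known as a (cyclic) robust positioning sequence.

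\begin{Definition}
The windows of a cyclic sequence $(z_i)_{i\in\Z_N}$ are the $N$ words $(z_i,\ldots,z_{i+n-1})$. The sequence is an $(n,d)$ error-correcting sequence if any two windows at different positions have Hamming distance at least $d$.
\end{Definition}

\begin{Notation}
Let $P_q(n,d)$ be the largest length of an $(n,d)$ error-correcting sequence over $q$ symbols. Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ and minimum distance at least $d$.
\end{Notation}

Correcting one error corresponds to $d=3$. The Hamming bound gives
\begin{equation}\label{eq:hamming}
P_q(n,3)\leq A_q(n,3)\leq\frac{q^n}{1+(q-1)n}.
\end{equation}
Kabatiansky and Panchenko proved that the second inequality is asymptotically sharp.

\begin{Theorem}\cite{KP}\label{thm:KP}
For every fixed prime power $q$, as $n\to\infty$,
$$A_q(n,3)=(1-o(1))\frac{q^n}{(q-1)n}.$$
\end{Theorem}

For the first inequality, Hagita, Matsumoto, Natsu, and Ohtsuka found a conditional answer. They conjectured the existence of primitive polynomials with a certain de Bruijn-type property and deduced the following.

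\begin{Theorem}\cite{HMNO}\label{thm:HMNO}
Suppose that the primitive polynomials conjectured in~\cite{HMNO} exist for a prime power $q$ and an integer $r$. If $q>2$ and $n=(q^r-1)/(q-1)$, or if $q=2$ and $n=2^r-2$, then $P_q(n,3)\geq q^{n-r}-1$.
\end{Theorem}

The distance between windows of linear recurring sequences had been studied earlier by Kumar and Wei~\cite{KW}. Berkowitz and Kopparty~\cite{BK} gave explicit robust positioning sequences with efficient decoding. Constructions of lower redundancy are due to Chee, Dao, Kiah, Ling, and Wei~\cite{CDKLW} and to Wei~\cite{Wei}. To our knowledge, the leading constant of $P_q(n,3)$ has not been determined for any $q$.

\begin{Question}\label{q:main}
Is $P_q(n,3)$ asymptotic to the Hamming bound?
\end{Question}

The usual constructions of de Bruijn sequences rely on a choice between several successors of a word. No such choice exists inside a code.

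\begin{Statement}
Let $C$ be a code of minimum distance at least $2$, and let $x\in C$. At most one word of $C$ begins with the last $n-1$ symbols of $x$.
\end{Statement}

\begin{proof}
Two such words would differ in the last coordinate only.
\end{proof}

For example, a cyclic Hamming code falls apart into exponentially many cycles of length at most $n$, and no two of them can be joined within the code.

\paragraph{Our results.} We answer Question~\ref{q:main} for all prime powers.

\begin{Theorem}\label{thm:main}
For every fixed prime power $q$, as $n\to\infty$ through all integers,
$$P_q(n,3)=(1-o(1))\frac{q^n}{(q-1)n}.$$
\end{Theorem}

Thus the asymptotic conclusion of Theorem~\ref{thm:HMNO} holds unconditionally and at every window length. We do not prove the conjecture on primitive polynomials itself, and our construction does not use linear recurrences.

We view a window as a word that rotates, with one coordinate rewritten at each step. The word carries a marker, which tells the amount of rotation, and a counter, which tells the number of completed revolutions. Markers and counters also appear in~\cite{BK,CDKLW}. Here they must cost only a factor $1-o(1)$, so we encode them in statistics that are stable under a few errors. This gives many long cycles. To join them, we leave a small fraction of the syndromes of the code unused, and we use this room to permute the codewords one coordinate at a time.

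\paragraph{Structure of the paper.}
Section~\ref{sec:marker} provides the marker. Section~\ref{sec:code} constructs the code and selects the codewords that we use. Section~\ref{sec:permute} permutes these codewords cyclically while keeping them at distance at least $3$. Section~\ref{sec:proof} adds the counter and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:open} lists some open questions.

\section{A connected set far from its rotations}\label{sec:marker}

\begin{Notation}
The coordinates of $\F_q^n$ are $0,\ldots,n-1$, taken modulo $n$, and $(\rho x)_i:=x_{i+1}$. We write $\dist$ and $\wt$ for Hamming distance and weight, and $\un_P$ for the indicator vector of a set $P$ of coordinates. A set of words is connected if any two of its members are joined within the set by a path that changes one coordinate at a time.
\end{Notation}

The following lemma is a finite analogue of Rokhlin's lemma. The conditioning in its proof is a standard way to obtain anti-concentration of Gaussian maxima; see~\cite{CCK}.

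\begin{Lemma}\label{lem:marker}
There is a connected set $U\subseteq\F_q^n$ with $|U|\geq(1-o(1))q^n/n$ such that
$$\dist(\rho^jx,x')\geq n^{1/3}\qquad\text{for all }x,x'\in U\text{ and }0<j<n.$$
\end{Lemma}

\begin{proof}
Let $g_i(v)$, for $i\in\Z_n$ and $v\in\F_q$, be independent standard Gaussians. Set
$$S(x):=\sum_i g_i(x_i),\qquad G(x):=S(x)-\max_{0<j<n}S(\rho^jx),\qquad \Delta:=n^{2/5}.$$

\textbf{Step 1: a large gap.}
Call $x$ aperiodic if it agrees with each $\rho^jx$, $0<j<n$, in at most $3n/4$ coordinates. For a uniformly random $x$, the number of agreements has mean $n/q\leq n/2$ and changes by at most $2$ when one coordinate changes. By the bounded differences inequality~\cite{McD}, all but a fraction $n\exp(-n/32)$ of the words are aperiodic.

Fix an aperiodic $x$ and put $S_j:=S(\rho^jx)/\sqrt n$. These are standard Gaussians, and for $j\neq0$ the correlation $\kappa_j$ of $S_j$ with $S_0$ lies in $[0,3/4]$. Write $S_j=\kappa_jS_0+W_j$, where the vector $(W_j)_{j\neq0}$ is independent of $S_0$, and let
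$$\vartheta:=\max_{j\neq0}\frac{W_j}{1-\kappa_j}.$$
Then $G(x)>0$ if and only if $S_0>\vartheta$, and in that case $G(x)\geq\sqrt n(S_0-\vartheta)/4$. In particular, $G(x)\geq2\Delta$ whenever $S_0\geq\vartheta+\delta$, where $\delta:=8n^{-1/10}$.

Condition on $\vartheta$. The Gaussian hazard rate at a point $y$ is at most $\max(y,0)+1$. Hence, for large $n$ and $\vartheta\leq\ln n$,
$$\Pp[S_0\geq\vartheta+\delta\mid\vartheta]\geq\exp\bigl(-\delta(\ln n+2)\bigr)\,\Pp[S_0>\vartheta\mid\vartheta].$$
For $\vartheta>\ln n$ we have $\Pp[S_0>\vartheta\mid\vartheta]\leq n^{-2}$. It follows that, uniformly in aperiodic $x$,
$$\Pp[G(x)\geq2\Delta]\geq(1-o(1))\Pp[G(x)>0]-n^{-2}.$$
The $n$ rotations of an aperiodic word are distinct and aperiodic, and almost surely exactly one of them has $G>0$. So for a uniformly random $x$,
\begin{equation}\label{eq:gap}
\Pp[G(x)\geq2\Delta]\geq\frac{1-o(1)}{n}.
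\end{equation}

\textbf{Step 2: paths to a common word.}
Let $x^*_i$ be the symbol that maximizes $g_i$. Let $x^{(b)}$ be obtained from $x$ by replacing its first $b$ coordinates with those of $x^*$. Fix $x$ and $j\neq0$. Replacing coordinate $i$ changes $S(x)-S(\rho^jx)$ by
$$\xi_i:=g_i(x^*_i)-g_i(x_i)-g_{i-j}(x^*_i)+g_{i-j}(x_i).$$
The law of $\xi_i$ depends only on $q$. It has finite exponential moments, and its mean is $\mathbb E\max_vg_i(v)>0$. Thus $\mathbb E\exp(-c\xi_i)\leq1$ for some $c=c(q)>0$.

The variable $\xi_i$ depends only on $g_i$ and $g_{i-j}$, which it shares with at most two other variables. We can therefore split the $\xi_i$ into three classes, each consisting of mutually independent variables. Markov's inequality in each class gives
$$\Pp\Big[\sum_{i<b}\xi_i<-\Delta\Big]\leq3\exp(-c\Delta/3).$$
By a union bound over $b$ and $j$, with probability $1-o(1/n)$ we have $G(x^{(b)})\geq G(x)-\Delta$ for all $0\leq b\leq n$.

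\textbf{Step 3: the choice of $U$.}
With probability $1-o(1/n)$, all $|g_i(v)|$ are at most $\ln n$. By~\eqref{eq:gap} and Step~2, we can fix $g$ with this property so that at least $(1-o(1))q^n/n$ words $x$ satisfy $G(x^{(b)})\geq\Delta$ for every $b$. All these words lie in the connected component of $x^*$ in $\{x:G(x)\geq\Delta\}$. Let $U$ be this component.

For $x,x'\in U$ and $0<j<n$ we have $G(x')\geq\Delta$ and $G(\rho^jx)\leq S(\rho^jx)-S(x)\leq-\Delta$. Changing one coordinate changes $G$ by at most $4\ln n$. Hence $\dist(\rho^jx,x')\geq\Delta/(2\ln n)\geq n^{1/3}$ for large $n$.
\end{proof}

\section{The code}\label{sec:code}

Fix $q=p^e$, where $p$ is prime, and an integer $r\geq6$. From now on $n$ is sufficiently large, and asymptotic notation refers to $n\to\infty$ with $q$ and $r$ fixed. Set
$$w:=4r+5,\qquad h:=3ew+1,\qquad k:=\lceil(w+2)\log_pn\rceil,\qquad \ell:=h+2k,\qquad m:=\lceil n^{1/4}\rceil.$$
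Note that $\ell m=O(n^{1/4}\log n)$.

\subsection{Blocks}

Divide the first $\ell m$ coordinates, in order, into intervals $B_1,\ldots,B_\ell$ of length $m$, called \emph{blocks}. The first $h$ are the \emph{work blocks}, and the other $2k$ are the \emph{counter blocks}. Group $B_1,\ldots,B_{h-1}$ into $3w$ \emph{registers} $R_{\nu,b}$, where $1\leq\nu\leq w$ and $1\leq b\leq3$, each a union of $e$ consecutive blocks. The remaining work block $F:=B_h$ is the \emph{flag}.

Choose a basis of $\F_q$ over $\F_p$ that contains $1$. Assign to each block $B$ a basis element $\varepsilon_B$, and let $\theta_B:\F_q\to\F_p$ be the corresponding coordinate functional. The $e$ blocks of a register receive the $e$ different basis elements, and all other blocks receive $1$. In particular, for every $v\in\F_q\setminus\{0\}$, each register contains a block $B$ with $\theta_B(v)\neq0$.

\begin{Definition}
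For a word $x$, a block $B$, and $c\in\F_p$, let $N_c(x):=|\{i\in B:\theta_B(x_i)=c\}|$. We say that $x$ is $u$-clean on $B$ if $N_0(x)\geq N_c(x)+u$ for every $c\neq0$.
\end{Definition}

Changing one coordinate of a $u$-clean word leaves it $(u-2)$-clean.

\begin{Claim}\label{cl:clean}
Let $B$ be a block.
\begin{enumerate}[a.]
\item If $x$ and $x'$ are $3$-clean on $B$ and $\theta_B(v)\neq0$, then $x+v\un_B$ and $x'$ differ in at least $3$ coordinates of $B$.
\item The set of $4w$-clean words in $\F_q^B$ is connected and has density $(1-O(m^{-1/2}))/p$.
\end{enumerate}
\end{Claim}

\begin{proof}
Let $c=\theta_B(v)$. The quantity $N_0-N_c$ is at least $3$ at $x'$. At $x+v\un_B$ it equals $N_{-c}(x)-N_0(x)\leq-3$. Each coordinate affects it by at most $2$, which proves part~a.

Setting coordinates to $0$ one at a time preserves cleanness and leads to the zero word, so the set in part~b is connected. For a random word and $c\neq c'$, the probability that $|N_c-N_{c'}|<4w$ is $O(m^{-1/2})$. Outside these events, one of the $p$ counts exceeds all the others by at least $4w$. By symmetry, each count is equally likely to do so.
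\end{proof}

\subsection{A product code with unused syndromes}

We use a variant of Mollard's product construction~\cite{Mollard}. Let $\eta_1,\ldots,\eta_r$ be the standard basis of $\F_q^r$, and let
$$\mathcal A:=\{a\in\F_q^r:\wt(a)\geq2\},\qquad t:=\lceil n/|\mathcal A|\rceil.$$
Consider a table with rows indexed by $\mathcal A$ and with $t$ columns. Place the $n$ coordinates in distinct cells, filling the first $t-1$ columns completely. The last column is then nonempty. Write $a(i)$ for the row of coordinate $i$.

We require that the coordinates of each register $R_{\nu,b}$, in increasing order, lie alternately in the rows
$$\eta_{2b}-\eta_{2b-1}\qquad\text{and}\qquad\eta_{2b-1}-\eta_{2b},$$
starting with the former. (The two rows coincide if $p=2$.) This is possible because $t-1>\ell m$. For the same reason, every row contains a coordinate outside all the blocks.

For $x\in\F_q^n$, let $\sigma(x)\in\F_q^t$ be the vector of column sums, and let
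$$\lambda(x):=\sum_ix_i\,a(i)\in\F_q^r.$$
Let $D\subseteq\F_q^t$ be a code of minimum distance at least $3$ and size $A_q(t,3)$. For $\sigma_0\in\F_q^t$ and $\lambda_0\in\F_q^r$, define
$$C:=\{x\in\F_q^n:\sigma(x)\in\sigma_0+D,\ \lambda(x)=\lambda_0\}.$$
The next two claims hold for all $\sigma_0$ and $\lambda_0$.

\begin{Claim}\label{cl:code}
The code $C$ has minimum distance at least $3$, and every word is within distance $2r+2$ of $C$.
\end{Claim}

\begin{proof}
Suppose that $x\neq x'$ are in $C$ and $\dist(x,x')\leq2$. Their column sums differ in at most two places, and so they coincide. Hence $x-x'$ has exactly two nonzero entries $v$ and $-v$, in the same column and in different rows $a,a'$. Then $\lambda(x-x')=v(a-a')\neq0$, a contradiction.

Since $D$ is maximal, we can bring the column sums of any word into $\sigma_0+D$ by changing at most two coordinates. For each $1\leq i\leq r$, choose $a$ with $a,a+\eta_i\in\mathcal A$. In the first column, add $v$ in row $a+\eta_i$ and subtract $v$ in row $a$. This adds $v\eta_i$ to $\lambda$ and preserves $\sigma$. So at most $2r$ further changes give $\lambda=\lambda_0$.
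\end{proof}

The omitted rows allow us to copy any coordinate into a register gradually.

\begin{Claim}\label{cl:read}
For every coordinate $i$ and every $1\leq\nu\leq w$, there are an index $b\in\{1,2,3\}$ and a coordinate $i'$ outside all the blocks with the following property. List $i'$ and then the coordinates of $R_{\nu,b}$ in increasing order. For every initial segment $P$ of this list and all distinct $x,x'\in C$,
$$\dist(x+x_i\un_P,\;x'+x'_i\un_P)\geq3.$$
\end{Claim}

\begin{proof}
Let $a=a(i)$. If one of the entries $a_1,a_3,a_5$ vanishes, choose $b$ with $a_{2b-1}=0$. Otherwise $\wt(a)\geq3$, and we take $b=1$. In both cases
$$a+\eta_{2b-1}\in\mathcal A\qquad\text{and}\qquad a\neq\pm(\eta_{2b}-\eta_{2b-1}).$$
Choose $i'$ in row $a+\eta_{2b-1}$, outside the blocks. No coordinate of the list is in row $a$, so $i\notin P$.

We may assume that $P\neq\emptyset$ and $v:=x_i-x'_i\neq0$, since otherwise the distance equals $\dist(x,x')$. By the alternation of rows in the register, $\lambda(\un_P)=a+\eta$ for some $\eta\in\{\eta_{2b-1},\eta_{2b}\}$. The vector $z:=x-x'+v\un_P$ has $z_i=v$ and $\lambda(z)=v(a+\eta)$. Therefore
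$$\sum_{j\neq i}z_j\,a(j)=v\eta.$$
The right-hand side has weight $1$, while every row index has weight at least $2$. So at least two terms on the left are nonzero, and $\wt(z)\geq3$.
\end{proof}

\subsection{The choice of codewords}

Let $U$ be the set from Lemma~\ref{lem:marker}.

\begin{Claim}\label{cl:X}
For some $\sigma_0$ and $\lambda_0$ there is a set $X\subseteq C$ such that:
\begin{enumerate}[a.]
\item $\displaystyle |X|\geq(1-o(1))\,\frac{|\mathcal A|}{q^r}\cdot\frac{q^n}{(q-1)n^2p^{\ell}}$;
\item every word of $X$ is $3w$-clean on every block and is within distance $\ell m+w$ of $U$;
\item the graph on $X$ that joins words at distance at most $w$ is connected.
\end{enumerate}
\end{Claim}

\begin{proof}
Let $Z$ consist of the words that are $4w$-clean on every block and agree with some word of $U$ outside the blocks. This is the Cartesian product of $\ell$ sets of clean words and a projection of $U$. All the factors are connected, so $Z$ is connected. The projection has at least $|U|q^{-\ell m}$ elements and $\ell m^{-1/2}\to0$, so Claim~\ref{cl:clean}b gives
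$$|Z|\geq(1-o(1))p^{-\ell}q^n/n.$$

If $\sigma_0$ and $\lambda_0$ are chosen uniformly and independently, then by Theorem~\ref{thm:KP} each word belongs to $C$ with probability
$$\frac{|D|}{q^{t+r}}=(1-o(1))\,\frac{|\mathcal A|}{q^r(q-1)n}.$$
Fix a choice for which $|C\cap Z|$ is at least its expectation. Let $X$ be the set of words of $C$ within distance $2r+2$ of $Z$. Then $X\supseteq C\cap Z$, which gives part~a. Part~b follows from $2(2r+2)<w$.

For part~c, take two words of $X$, choose a word of $Z$ within distance $2r+2$ of each, and join these by a path in $Z$. By Claim~\ref{cl:code}, every word on the path is within distance $2r+2$ of a codeword, which then lies in $X$. Codewords chosen for equal or consecutive words of the path are at distance at most $2(2r+2)+1=w$.
\end{proof}

\section{Permuting the codewords one coordinate at a time}\label{sec:permute}

\begin{Definition}
A placement is a map $\Phi:X\to\F_q^n$ such that:
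\begin{enumerate}[(i)]
\item $\dist(\Phi(x),\Phi(x'))\geq3$ whenever $x\neq x'$;
\item every $\Phi(x)$ differs from some word of $X$ in at most $w$ coordinates outside the work blocks.
\end{enumerate}
Two placements $\Phi,\Phi'$ differ by a step if there is a coordinate $i$ such that, for every $x\in X$, the words $\Phi(x)$ and $\Phi'(x)$ agree outside $i$.
\end{Definition}

Steps are closely related to the switchings of perfect codes that go back to Vasil'ev~\cite{Vas}. Every permutation of $X$ is a placement. Composing on the right with a permutation of $X$ preserves both placements and steps.

\subsection{Exchanging pairs}

\begin{Claim}\label{cl:swap}
Let $I$ be a set of $w$ coordinates, and let $y\neq y'$ be in $\F_q^I$. Let $\mu$ be an involution of $X$. Suppose that whenever $\mu(x)\neq x$, the words $x$ and $\mu(x)$ agree outside $I$, and their restrictions to $I$ are $y$ and $y'$ in some order. Then $\mu$ can be reached from the identity in $O(m)$ steps.
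\end{Claim}

\begin{proof}
Write $I=\{i_1,\ldots,i_w\}$. Let $\chi(x)=1$ if $x|_I\in\{y,y'\}$, and let $\chi(x)=0$ otherwise. The first three stages record $\chi$ in the flag, following Bennett's method of computing, copying, and undoing the computation~\cite{Bennett}. Outside the work blocks, each map below changes $x$ or $\mu(x)$ in at most $w$ coordinates. So we only have to check condition~(i).

\textbf{Stage 1: copying $x|_I$.}
Let $P_\nu$ be the full list given by Claim~\ref{cl:read} for $i_\nu$ and $\nu$. For $\nu=1,\ldots,w$ in turn, add $x_{i_\nu}$ to the coordinates of $P_\nu$, one at a time. The intermediate maps have the form
$$\Phi(x)=x+\sum_{\nu'<\nu}x_{i_{\nu'}}\un_{P_{\nu'}}+x_{i_\nu}\un_P,$$
where $P$ is an initial segment of $P_\nu$.

Let $x\neq x'$. If they agree at $i_{\nu'}$ for all $\nu'<\nu$, the sums cancel and Claim~\ref{cl:read} gives~(i). Otherwise they differ at some $i_{\nu'}$ with $\nu'<\nu$. The register in $P_{\nu'}$ has a block $B$ with $\theta_B(x_{i_{\nu'}}-x'_{i_{\nu'}})\neq0$. No other list meets $B$, so Claim~\ref{cl:clean}a gives three differences inside $B$.

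\textbf{Stage 2: setting the flag.}
Add $\chi(x)$ to the coordinates of $F$, one at a time. Words with different restrictions to $I$ are still separated inside a register. Words with the same restriction have been translated by the same vector.

\textbf{Stage 3: clearing the registers.}
Undo Stage~1 in reverse order. The intermediate maps are $\Phi(x)+\chi(x)\un_F$, with $\Phi$ from Stage~1. If $\chi(x)=\chi(x')$, condition~(i) follows from Stage~1. If not, it follows from Claim~\ref{cl:clean}a applied to $F$. We arrive at
$$\Psi(x):=x+\chi(x)\un_F.$$

\textbf{Stage 4: the exchange.}
For $J\subseteq I$, let $x^J$ agree with $\mu(x)$ on $J$ and with $x$ elsewhere. Pass through the maps $x\mapsto x^J+\chi(x)\un_F$, enlarging $J$ from $\emptyset$ to $I$ one coordinate at a time. Every $x^J$ is $w$-clean on $F$. So words with different values of $\chi$ remain separated, by Claim~\ref{cl:clean}a.

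Now let $x\neq x'$ and $\chi(x)=\chi(x')$. If $\mu$ fixes both words, their distance is unchanged. We may therefore assume that $\mu(x)\neq x$, so that $\chi(x')=\chi(x)=1$. If $x'=\mu(x)$, the two words have exchanged their symbols on $J$, and again their distance is unchanged. Otherwise $x'$ is distinct from both $x$ and $\mu(x)$, but agrees with one of them on $I$. It differs from that codeword in at least three coordinates, all outside $I$. Since $x$ and $\mu(x)$ agree outside $I$, these coordinates also separate $x^J$ from $(x')^J$.

\textbf{Stage 5: clearing the flag.}
Since $\chi\circ\mu=\chi$, Stage~4 ends at $\Psi\circ\mu$. Compose the placements of Stages~1--3 on the right with $\mu$ and run through them backwards. This ends at $\mu$.

Each stage takes $O(m)$ steps.
\end{proof}

\subsection{A cyclic permutation}

\begin{Lemma}\label{lem:cycle}
There are placements $\Phi_0,\ldots,\Phi_T$ with $T<p^k$, consecutive ones differing by a step, such that $\Phi_0$ is the identity and $\Phi_T$ is a permutation $\pi$ of $X$ with a single cycle.
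\end{Lemma}

\begin{proof}
Take a spanning tree of the graph in Claim~\ref{cl:X}c. For each edge $xx'$ of the tree, choose a set $I$ of $w$ coordinates outside which $x$ and $x'$ agree, and give the edge the type $(I,\{x|_I,x'|_I\})$. There are at most $n^wq^{2w}$ types. The type and one endpoint determine the other endpoint, so the edges of a given type form a matching. The product of their transpositions is an involution as in Claim~\ref{cl:swap}.

Apply that claim to the types one after another, each time composing on the right with the permutation reached so far. This takes $O(n^wm)$ steps, which is less than $n^{w+2}\leq p^k$. The resulting permutation $\pi$ is a product of the transpositions of all the tree edges, each used once.

Such a product has a single cycle~\cite{Denes}. Indeed, by induction, the cycles of a partial product are the components of the forest used so far, because the next edge joins two components and its transposition merges the two cycles.
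\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{The counter}

Requiring every block to be clean has cost a factor of about $p^\ell$. We recover it by using the blocks as the digits of a counter. During a short initial period the counter skips the work blocks, so that they are available for Lemma~\ref{lem:cycle}.

Identify $s\in\F_p^\ell$ with the integer whose base-$p$ digits are $s_1,\ldots,s_\ell$, where $s_1$ is the least significant. Write
$$s=(\alpha,\beta,\gamma)\in\F_p^h\times\F_p^k\times\F_p^k.$$
Call $s$ a \emph{reading} if $\gamma\neq0$ or $\alpha=0$. List the readings in increasing order as $s^0=0,s^1,\ldots,s^{L-1}$, and put $s^L:=s^0$. Then $s^\tau=(0,\tau,0)$ for $\tau<p^k$, and
\begin{equation}\label{eq:L}
L\geq(1-p^{-k})p^\ell.
\end{equation}

Let $s^+=(\alpha^+,\beta^+,\gamma^+)$ be the reading that follows $s$. It equals $s+1$ modulo $p^\ell$ if $\gamma\neq0$, and it equals $s+p^h$ if $\gamma=0$. Consequently, whenever $l>h$ or $\gamma\neq0$, we have the following identity in $\F_p$:
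\begin{equation}\label{eq:carry}
s^+_l-s_l=\begin{cases}1,& s^+_1=\cdots=s^+_{l-1}=0;\\ 0,&\text{otherwise.}\end{cases}
\end{equation}
Call $s$ \emph{busy} if $\gamma=0$ and $\beta^+\neq0$. Since $T<p^k$, the reading $s^\tau$ is busy for every $\tau<T$.

Define
$$\omega(s):=\sum_{l=1}^{\ell}s_l\,\varepsilon_{B_l}\un_{B_l}\in\F_q^n.$$
For $0\leq j<n$, let $\omega(s,j)$ agree with $\omega(s^+)$ on the coordinates below $j$ and with $\omega(s)$ on the others. The next claim says that the counter can be read even in the middle of an update.

\begin{Claim}\label{cl:counter}
Let $s,\tilde s$ be readings, and let $y,\tilde y$ be $3$-clean on all the counter blocks. Suppose that $y$ is $3$-clean on all the work blocks unless $s$ is busy, and likewise for $\tilde y$ and $\tilde s$. If
$$\dist\bigl(y+\omega(s,j),\;\tilde y+\omega(\tilde s,j)\bigr)\leq2,$$
then $s=\tilde s$.
\end{Claim}

\begin{proof}
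Suppose that both $y$ and $\tilde y$ are $3$-clean on $B_l$. If $\omega(s,j)-\omega(\tilde s,j)$ is constant on $B_l$, then this constant is an $\F_p$-multiple of $\varepsilon_{B_l}$, and it must be zero by Claim~\ref{cl:clean}a. For such a block we obtain three consequences:
\begin{enumerate}[(a)]
\item if $s_l^+-s_l=\tilde s_l^+-\tilde s_l$, then $s_l^+=\tilde s_l^+$;
\item if all the coordinates of $B_l$ are below $j$, then $s_l^+=\tilde s_l^+$;
\item if no coordinate of $B_l$ is below $j$, then $s_l=\tilde s_l$.
\end{enumerate}

It suffices to prove that $\alpha^+=\tilde\alpha^+$. Indeed, induction on $l>h$, using~\eqref{eq:carry} and~(a), then gives $s^+=\tilde s^+$, and hence $s=\tilde s$.

If $\gamma=\tilde\gamma=0$, then $\alpha^+=\tilde\alpha^+=0$. If $\gamma$ and $\tilde\gamma$ are both nonzero, then neither reading is busy and~\eqref{eq:carry} holds for all $l$. The same induction can then start from $l=1$.

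By symmetry, the remaining case is $\gamma=0\neq\tilde\gamma$. By~(c), one of the last $k$ blocks has a coordinate below $j$. So the first $h+k$ blocks lie entirely below $j$, and~(b) gives $\beta^+=\tilde\beta^+$. If this common value were nonzero, then by~\eqref{eq:carry} neither reading would change any of its last $k$ digits. Then~(a) would give $\gamma=\tilde\gamma$, which is false. Thus $\beta^+=0$, and neither reading is busy. Now~(b) applies to the work blocks and gives $\alpha^+=\tilde\alpha^+$.
\end{proof}

\subsection{The sequence}

Extend the list of placements from Lemma~\ref{lem:cycle} by setting $\Phi_\tau:=\pi$ for $T<\tau\leq L$. For $x\in X$ and $0\leq\tau\leq L$, let
$$Y(x,\tau):=\Phi_\tau(x)+\omega(s^\tau).$$
Then $Y(x,L)=Y(\pi(x),0)$. For $0\leq\tau<L$ and $0\leq j<n$, let $Y(x,\tau,j)$ agree with $Y(x,\tau+1)$ on the coordinates below $j$ and with $Y(x,\tau)$ on the others.

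List the words $Y(x,\tau,j)$ with $j$ varying fastest, then $\tau$, and with $x$ running through the cycle of $\pi$. We obtain a cyclic list $(y^i)_{i\in\Z_N}$ of length
$$N=nL|X|,$$
in which $y^{i+1}$ agrees with $y^i$ outside coordinate $i\bmod n$.

Let $z_i$ be the symbol of $y^i$ at coordinate $i\bmod n$. For $0\leq b<n$, coordinate $(i+b)\bmod n$ does not change between $y^i$ and $y^{i+b}$. Therefore
$$(z_i,\ldots,z_{i+n-1})=\rho^iy^i.$$
So the windows of $(z_i)_{i\in\Z_N}$ are exactly the words $\rho^jY(x,\tau,j)$.

\begin{Claim}\label{cl:distance}
Windows that correspond to different triples $(x,\tau,j)$ have distance at least $3$.
\end{Claim}

\begin{proof}
The placements $\Phi_\tau$ and $\Phi_{\tau+1}$ agree outside one coordinate, which does not depend on $x$. Hence
$$Y(x,\tau,j)=\Phi_{\tau,j}(x)+\omega(s^\tau,j),$$
where $\Phi_{\tau,j}\in\{\Phi_\tau,\Phi_{\tau+1}\}$ depends only on $\tau$ and $j$. Suppose that the windows of $(x,\tau,j)$ and $(\tilde x,\tilde\tau,\tilde\jmath)$ are at distance at most $2$.

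By condition~(ii) and Claim~\ref{cl:X}b, every word $Y(x,\tau,j)$ is within distance $2\ell m+2w=o(n^{1/3})$ of $U$. Lemma~\ref{lem:marker} therefore gives $j=\tilde\jmath$.

The same two facts show that $\Phi_{\tau,j}(x)$ is $w$-clean, and so $3$-clean, on the counter blocks. If $s^\tau$ is not busy, then $\tau\geq T$, and $\Phi_{\tau,j}(x)=\pi(x)\in X$ is $3$-clean on the work blocks too. The same holds for the second triple. Claim~\ref{cl:counter} now gives $\tau=\tilde\tau$.

The distance between the two windows is thus $\dist(\Phi_{\tau,j}(x),\Phi_{\tau,j}(\tilde x))$, and condition~(i) gives $x=\tilde x$.
\end{proof}

By Claim~\ref{cl:distance}, Claim~\ref{cl:X}a, and~\eqref{eq:L},
$$P_q(n,3)\geq nL|X|\geq(1-o(1))\left(1-\frac{1+(q-1)r}{q^r}\right)\frac{q^n}{(q-1)n}.$$
This holds for every fixed $r\geq6$. Letting $r\to\infty$ after $n\to\infty$, and using the upper bound~\eqref{eq:hamming}, completes the proof of Theorem~\ref{thm:main}.\qed

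\section{Open questions}\label{sec:open}

\subsection{One error}

The exact lengths in Theorem~\ref{thm:HMNO} are beyond our method, which gives up a small part of the space at several points. They might still be attainable without primitive polynomials.

\begin{Question}
Do sequences of the lengths in Theorem~\ref{thm:HMNO} exist for all large $r$, if nonlinear sequences are allowed?
\end{Question}

Our construction uses a spanning tree on exponentially many words. Unlike the constructions in~\cite{BK,CDKLW}, it comes with no efficient algorithm for locating a window.

\begin{Question}
Can the length in Theorem~\ref{thm:main} be attained by sequences in which the position of a window is computable in time polynomial in $n$?
\end{Question}

\subsection{Other distances and alphabets}

Claim~\ref{cl:read} relies on the structure of nearly perfect single-error-correcting codes over a field. We do not know a substitute for nearly optimal codes with other parameters.

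\begin{Question}
For which fixed $q$ and $d$ is $P_q(n,d)=(1-o(1))A_q(n,d)$? In particular, does this hold for binary sequences with $d=2$ or $d=4$?
\end{Question}

\end{document}
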